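\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newlist{conditions}{enumerate}{1}
\newlist{iconditions}{enumerate}{1}
\setlist[conditions]{label=\normalfont(\alph*)}
\setlist[iconditions]{label=\normalfont(\roman*)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CB}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PB}{\mathbb{P}}
\newcommand{\SB}{\mathbb{S}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Cinfty}{\C^{\infty}}
\newcommand{\FC}{\mathcal{F}}
\newcommand{\GC}{\mathcal{G}}
\newcommand{\NC}{\mathcal{N}}
\newcommand{\OC}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\newtheorem{theorem}{Theorem}[section]
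\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\title{On approximation of equivariant maps into\\
real algebraic homogeneous spaces and their quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bochnak and Kucharz proved that a map into a homogeneous space for a linear
real algebraic group is a limit of regular maps exactly when it is homotopic
to a regular map. We prove that this principle holds equivariantly for every
compact group of symmetries. We also extend it to quotients of homogeneous
spaces by free actions, among them all biquotients, and to sections of
families of homogeneous spaces whose groups may degenerate. The main tool is
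a rational substitute for the exponential map, which exists for every linear
algebraic group and commutes with conjugation. As an application, for every
finite subgroup of $\mathrm{O}(n+1)$, all equivariant $\Cinfty$ self-maps of
$\SB^n$ are $\Cinfty$ limits of equivariant regular maps.
\end{abstract}

\noindent\textbf{Key words and phrases.} Real algebraic variety, regular map,
equivariant approximation, homogeneous space, biquotient, Cayley transform.

\noindent\textbf{Mathematics subject classification (2020).} 14P05, 14P25,
14L30, 57S15.

\section{Introduction}\label{sec:1}

The subject of this paper is the following theorem of Bochnak and Kucharz
\cite[Theorem~1.1]{BK}. If $Y$ is a homogeneous space for a linear real
algebraic group, then a continuous or $\Cinfty$ map from a real algebraic
variety into $Y$ is a limit of regular maps precisely when its homotopy class
contains a regular map. We strengthen the conclusion, by making the
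approximating maps respect symmetries, and we enlarge the class of targets.

Real algebraic varieties and regular maps are understood as in \cite{BCR,BK}.
Thus every real algebraic variety is isomorphic to an algebraic subset of some
$\R^k$. An \emph{$\R$-variety} is a reduced quasiprojective scheme over $\R$;
its real points form a real algebraic variety. Spaces of maps carry the
compact-open ($\C^0$) topology or the weak $\Cinfty$ topology.

The letter $\Gamma$ always denotes a compact linear real algebraic group.
Every compact Lie group has a unique such structure, and its continuous
representations are regular. A \emph{$\Gamma$-module} is a finite-dimensional
real representation of $\Gamma$ with an invariant scalar product. A
\emph{$\Gamma$-variety} is a real algebraic variety with a regular action of
$\Gamma$. We call it \emph{linearizable} if it is equivariantly isomorphic to
an invariant algebraic subset of a $\Gamma$-module. This is automatic if
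$\Gamma$ is finite or the variety is nonsingular (Lemma~\ref{lem-lin}).

We consider $\Gamma$-varieties $Y$ of two kinds.

\begin{description}
\item[(H)] \emph{Homogeneous spaces.} A linear real algebraic group $G$ acts
regularly and transitively on $Y$, and $\Gamma$ acts through a morphism
$\Gamma\to G$.

\item[(Q)] \emph{Quotients of homogeneous spaces.} A linear algebraic
$\R$-group $\mathbf G$ acts on an $\R$-variety $\mathbf V$, transitively on
complex points. An open subvariety $U\subseteq\mathbf V$ is invariant under a
closed $\R$-subgroup $\mathbf L$, and $U\to Q$ is a principal
$\mathbf L$-bundle, in the \'etale topology, over an $\R$-variety $Q$. We set
$Y=Q(\R)$. The group $\Gamma$ acts through a morphism
$\Gamma\to\mathbf G(\R)$ whose image normalizes $\mathbf L$ and
preserves~$U$.
\end{description}

None of these groups is assumed to be connected, and $G$, $\mathbf G$,
$\mathbf L$ need not be reductive. In both cases $Y$ is nonsingular. Here is
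the main theorem.

\begin{theorem}\label{th-main}
Let $X$ be a linearizable (resp.\ nonsingular) $\Gamma$-variety and let $Y$ be
a $\Gamma$-variety of type \textup{(H)} or \textup{(Q)}. For an equivariant
continuous (resp.\ $\Cinfty$) map $f\colon X\to Y$, the following are
equivalent:
\begin{conditions}
\item $f$ is a limit of equivariant regular maps in the $\C^0$ (resp.\
$\Cinfty$) topology.
\item $f$ is equivariantly homotopic to an equivariant regular map.
\end{conditions}
Suppose moreover that the homotopy in \textup{(b)} is stationary on an
invariant Zariski closed (resp.\ nonsingular Zariski closed) subset $A$ of
$X$. Then the maps in \textup{(a)} can be chosen to agree with $f$ on~$A$.
\end{theorem}

The theorem of Bochnak and Kucharz is case (H) with $\Gamma$ trivial and $A$
empty. Their proof shows that $Y$ is \emph{malleable}, that is, carries a
dominating spray. Later, Banecki and Kucharz \cite{BaK} characterized
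malleable varieties by approximation with interpolation, and Banecki
\cite{Ba2,Ba3} proved that nonsingular retract rational varieties are
malleable and have stronger interpolation properties. These results involve no
group of symmetries, and we know of no earlier equivariant theorem for general
homogeneous targets. Example~\ref{ex-sharp} shows that the hypotheses on
$\Gamma$ and its actions cannot be dropped.

Case (Q) gives more even when $\Gamma$ is trivial, because the group
$\mathbf G$ does not act on the quotient. For instance, let $K$ be a compact
Lie group and let a closed subgroup $L\subseteq K\times K$ act freely on $K$
by two-sided translations. The orbit manifold is called a \emph{biquotient}.
It is the real locus of the quotient of $K_{\CB}$ by the free action of
$L_{\CB}$, see \cite{To}, and so it is a variety of type (Q). Spherical space
forms, Eschenburg spaces and the Gromoll--Meyer exotic sphere are examples.

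\begin{corollary}\label{cor-biq}
A continuous map from a real algebraic variety into a biquotient is a $\C^0$
limit of regular maps if and only if it is homotopic to a regular map. The
same holds for $\Cinfty$ maps on nonsingular varieties and $\Cinfty$
limits.\qed
\end{corollary}

The sprays of \cite{BK} come from Chevalley's unirational parametrization of
$G$, which need not commute with any symmetry. For the general linear,
orthogonal, unitary and symplectic groups one can use the Cayley transform
instead. In the appendix to \cite{BK}, Koll\'ar raises the problem of finding
a more natural parametrization, generalizing that transform to all linear
groups. One cannot require it to be both equivariant under conjugation and
birational. By Lemire, Popov and Reichstein \cite{LPR}, this is impossible for
$\mathrm{SL}_n$ with $n\geq4$ and for the exceptional simple groups. We show
that equivariance alone can always be achieved.

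\begin{theorem}\label{th-exp}
Let $G$ be a Zariski closed subgroup of $\GL_N(\R)$, with Lie algebra $\g$.
There is a regular map $C\colon\Mat_N(\R)\to\GL_N(\R)$ such that
\[
C(0)=1,\qquad d_0C=\mathrm{id},\qquad C(\g)\subseteq G,\qquad
C(axa^{-1})=aC(x)a^{-1}
\]
for all $a\in\GL_N(\R)$ and $x\in\Mat_N(\R)$.
\end{theorem}

Like the Cayley transform, $C(x)$ is a polynomial in $x$ whose coefficients
depend rationally on the characteristic polynomial of $x$. The construction
involves choices, but it uses nothing about $G$ except a maximal torus. It can
therefore be applied to families of groups.

Let $B$ be a nonsingular $\Gamma$-variety, and let $\Gamma$ act on
$\GL_N(\R)$ by conjugation through a morphism $\Gamma\to\GL_N(\R)$. A
\emph{family of linear groups} over $B$ is an invariant Zariski closed subset
$\GC\subseteq B\times\GL_N(\R)$ whose fibers $G_b$ are subgroups, and whose
Lie algebras $\g_b$ form an algebraic vector subbundle of $B\times\Mat_N(\R)$.

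\begin{theorem}\label{th-fam}
Let $h\colon Z\to B$ be an equivariant regular submersion of nonsingular
$\Gamma$-varieties. Assume that a family $\GC$ of linear groups over $B$ acts
on $Z$ by an equivariant regular map $\GC\times_BZ\to Z$, transitively on each
fiber of $h$. If a $\Cinfty$ section of $h$ is homotopic to a regular section
through equivariant continuous sections, then it is a $\Cinfty$ limit of
equivariant regular sections.
\end{theorem}

For example, let $P(b,z)$ be a monic polynomial in $z$ with coefficients
regular on $B$, and let $u$ be a regular function on $B$ without zeros.
Theorem~\ref{th-fam} applies to the solutions $y(b)\in\R[z]/(P(b,z))$ of the
equation $\operatorname{Norm}(y(b))=u(b)$. The group of elements of norm one
is a torus for general $b$ if the discriminant of $P$ is not identically zero,
but it acquires a unipotent part where the discriminant vanishes.

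In the next result no homotopy hypothesis is left. For the trivial group it is
\cite[Theorem~1.6]{BK}.

\begin{theorem}\label{th-sph}
Let $\Gamma$ be a finite subgroup of $\mathrm O(n+1)$, where $n\geq1$. Every
equivariant $\Cinfty$ map $\SB^n\to\SB^n$ is a $\Cinfty$ limit of equivariant
regular maps.
\end{theorem}

Two natural statements are not proved here. We do not know whether
Theorem~\ref{th-sph} holds for all closed subgroups of $\mathrm O(n+1)$. We
also do not decide whether the nonequivariant theorem holds for every
nonsingular unirational target; see \cite[Section~1]{Ba2} for this problem.

Section~\ref{sec:2} contains the construction of $C$, which is the main new
ingredient. Section~\ref{sec:3} adapts to group actions the method of sprays,
due to Gromov \cite{Gr} and brought into real algebraic geometry in \cite{BK}.
Theorems~\ref{th-main} and~\ref{th-fam} are proved in Section~\ref{sec:4}, and
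Theorem~\ref{th-sph} in Section~\ref{sec:5}. The holomorphic counterparts of
our results are the equivariant Oka principles of \cite{HK,KLS}, where the
exponential map itself is available.

\section{Rational exponential maps}\label{sec:2}

We first work with diagonal matrices. The aim is a rational map that agrees
with the exponential to high order in the directions transverse to finitely
many subtori.

\begin{notation}\label{not-2}
Let $D\subseteq\GL_N(\CB)$ be the diagonal torus, and let $t=(t_1,\dots,t_N)$
be the coordinates on its Lie algebra. For a character $\chi$ of $D$, write
$\langle\chi,t\rangle$ for its derivative, an integral linear form. Let $\OC$
be the local ring of $\Q[t]$ at the origin, with maximal ideal $\mathfrak m$.
For a subtorus $S\subseteq D$, let $I_S\subseteq\OC$ be the ideal of the
linear subspace $\Lie S$. Put
\[
E_m(z)=\sum_{j<m}\frac{z^j}{j!}.
\]
We regard $c=(c_1,\dots,c_N)\in(1+\mathfrak m)^N$ as a rational map from
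$\Lie D$ to $D$. We call it \emph{$(S,m)$-exact} if
\begin{equation}\label{eq-exact}
\chi(c)\equiv E_m(\langle\chi,t\rangle)\pmod{I_S^m}
\end{equation}
for every character $\chi$ that is trivial on $S$.
\end{notation}

Both sides of \eqref{eq-exact} are multiplicative in $\chi$ modulo $I_S^m$, so
it is enough to test a basis of these characters. An $(S,M)$-exact map is
$(S,m)$-exact for $m\leq M$.

\begin{lemma}\label{lem-torus}
Let $\FC$ be a finite set of subtori of $D$ and let $m\geq1$. There is a map
$c\in(1+\mathfrak m)^N$ which commutes with permutations of the coordinates
and is $(S,m)$-exact for all $S\in\FC$.
\end{lemma}

\begin{proof}
Enlarge $\FC$ so that it contains the trivial torus, is stable under
permutations, and contains the identity component of the intersection of any
two of its members. List its members $S_0=\{1\},S_1,S_2,\dots$ in order of
nondecreasing dimension. Ignoring permutations for the moment, we show by
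induction on $j$ that for \emph{every} $m$ some $c$ is $(S_l,m)$-exact for all
$l\leq j$. For $j=0$ take $c_i=E_m(t_i)$.

Let $j\geq1$ and $S=S_j$. For $l<j$, let $P_l$ be the identity component of
$S\cap S_l$. It has smaller dimension than $S$, so it is one of
$S_0,\dots,S_{j-1}$. Put $\mathfrak a=\bigcap_{l<j}I_{S_l}^m\subseteq
\mathfrak m$. Since $I_{P_l}=I_S+I_{S_l}$, we have
$I_{P_l}^{2m}\subseteq I_S^m+I_{S_l}^m$. By the Artin--Rees lemma, any two
ideals $I,\mathfrak b$ of $\OC$ satisfy
$I^M\cap\mathfrak b\subseteq I^{2m}\mathfrak b$ for large $M$. Using this
repeatedly, we find $M\geq m$ with
\begin{equation}\label{eq-AR}
\bigcap_{l<j}I_{P_l}^M\subseteq\prod_{l<j}I_{P_l}^{2m}
\subseteq I_S^m+\mathfrak a.
\end{equation}

By induction, choose $c'$ which is $(S_l,M)$-exact for all $l<j$. Let
$\chi_1,\dots,\chi_d$ be a basis of the characters trivial on $S$. As $S$ is
connected, there are cocharacters $\lambda_1,\dots,\lambda_d$ of $D$ dual to
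them. Set
\[
u_i=E_M(\langle\chi_i,t\rangle)/\chi_i(c').
\]
Each $\chi_i$ is trivial on each $P_l$, so $u_i-1\in I_{P_l}^M$ for all $l<j$.
By \eqref{eq-AR}, there is $a_i\in\mathfrak a$ with $u_i\equiv1+a_i$ modulo
$I_S^m$. Define
\[
c=c'\prod_{i=1}^d\lambda_i(1+a_i).
\]
Then $\chi_i(c)=\chi_i(c')(1+a_i)\equiv E_m(\langle\chi_i,t\rangle)$ modulo
$I_S^m$, and $c\equiv c'$ modulo $I_{S_l}^m$ for $l<j$. This completes the
induction.

Finally, replace $c$ by the product
\[
t\mapsto\prod_w w^{-1}\cdot c(wt/N!)
\]
over all permutations $w$. The new map commutes with permutations. If $\chi$
is trivial on $S\in\FC$, then the $(wS,m)$-exactness of $c$ shows that the
value of $\chi$ on each factor is congruent to $E_m(\langle\chi,t\rangle/N!)$
modulo $I_S^m$. Multiplying the $N!$ congruences gives \eqref{eq-exact}.
\end{proof}

We now pass from diagonal matrices to arbitrary ones.

\begin{proposition}\label{prop-exp}
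Let $\FC$ be a finite set of subtori of $D$. There are a Zariski open set
$\Omega\subseteq\Mat_N(\CB)$ and a morphism $C\colon\Omega\to\GL_N(\CB)$, both
defined over $\Q$, with the following properties.
\begin{iconditions}
\item $\Omega$ is invariant under conjugation, and $C$ commutes with
conjugation.
\item $0\in\Omega$, $C(0)=1$ and $d_0C=\mathrm{id}$.
\item $C(\Omega\cap\Lie H)\subseteq H$ for every Zariski closed subgroup
$H\subseteq\GL_N(\CB)$ whose maximal tori are conjugate to a member of $\FC$.
\item $\Mat_N(\R)\subseteq\Omega$.
\end{iconditions}
\end{proposition}

\begin{proof}
Add to $\FC$ the trivial torus and the tori $\{a\in D:a_i=a_j\}$, $i\neq j$.
Take $c$ from Lemma~\ref{lem-torus} with $m=\max(N,2)$. Choose a symmetric
polynomial $\delta\in\Q[t]$ with $\delta(0)=1$ such that $\delta c_1$ and
$\delta/c_1$ are polynomials. The polynomial $\delta c_1$ is symmetric in
$t_2,\dots,t_N$. Hence it equals $p(t_1;t)$, where $p(z;t)$ is a polynomial in
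$z$ whose coefficients are symmetric polynomials in $t$. By symmetry,
\[
c_i(t)=p(t_i;t)/\delta(t)\quad\text{for all }i,
\]
and these functions have no zeros where $\delta\neq0$.

For a matrix $x$ with eigenvalues $t=(t_1,\dots,t_N)$, every symmetric
polynomial in $t$ is a polynomial in the entries of $x$. Define
\[
\Omega=\{x:\delta(t)\neq0\},\qquad C(x)=p(x;t)/\delta(t).
\]
The eigenvalues of $C(x)$ are the $c_i(t)$, so $C(x)$ is invertible. Property
(i) is clear, and $C=c$ on diagonal matrices. Exactness for the trivial torus
shows that $d_0C$ is the identity on diagonal matrices. By (i) and the density
of diagonalizable matrices, (ii) follows.

Next we show that, if $x=x_s+x_n$ is the Jordan decomposition of $x\in\Omega$,
then
\begin{equation}\label{eq-jordan}
C(x)=C(x_s)\exp(x_n).
\end{equation}
Let $\mu=t_1=\dots=t_k$ be an eigenvalue of $x$ of multiplicity $k$. For small
$\varepsilon$ put
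\begin{gather*}
t(\varepsilon)=t+\varepsilon\,(0,1,\dots,k-1,0,\dots,0),\\
\varphi_\varepsilon(z)=\frac{p(z;t(\varepsilon))}{\delta(t(\varepsilon))}
-c_1(t(\varepsilon))\,e^{z-\mu}.
\end{gather*}
By exactness for the torus $\{a_i=a_1\}$, the polynomial
$\delta\cdot(c_i-c_1E_m(t_i-t_1))$ is divisible by $(t_i-t_1)^m$ in $\OC$, and
hence in $\Q[t]$. Therefore
\[
\varphi_\varepsilon(\mu+j\varepsilon)=O(\varepsilon^m)
\quad\text{for }j=0,\dots,k-1.
\]
For $r<k$, the divided difference of $\varphi_\varepsilon$ at the points
$\mu,\mu+\varepsilon,\dots,\mu+r\varepsilon$ is thus $O(\varepsilon^{m-r})$.
As $\varepsilon\to0$ it tends to $\varphi_0^{(r)}(\mu)/r!$. Since $m\geq N>r$,
the function $\varphi_0$ vanishes to order at least $k$ at $\mu$. On the
generalized $\mu$-eigenspace of $x$ we have $(x-\mu)^k=0$. So $C(x)$ acts
there as $c_1(t)\exp(x_n)$, while $C(x_s)$ acts as $c_1(t)$. This proves
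\eqref{eq-jordan}.

Let $H$ be as in (iii) and let $x\in\Omega\cap\Lie H$. Then $x_s$ and $x_n$
lie in $\Lie H$, we have $\exp(x_n)\in H$, and $x_s$ is tangent to a maximal
torus of $H$; see \cite[4.4, 7.3, 11.8]{Bo}. By (i) we may assume that this
torus is some $S\in\FC$. If $\chi$ is trivial on $S$, then \eqref{eq-exact}
shows that $\chi(c)=1$ on $\Lie S$ near $0$, hence on all of
$\Omega\cap\Lie S$. Thus $C(x_s)=c(x_s)\in S$, and (iii) follows from
\eqref{eq-jordan}.

It remains to arrange (iv). Let $e_1(x),\dots,e_N(x)$ be the elementary
symmetric functions of the eigenvalues of $x$. For a positive integer $M$ put
$\rho(x)=1+M\sum e_i(x)^2$. If $x$ is real and $r=\max|e_i(x)|$, the usual
bound for the roots of a polynomial shows that the eigenvalues of $x/\rho(x)$
have modulus at most
\[
\frac{2\max(r,r^{1/N})}{1+Mr^2}.
\]
This tends to $0$ uniformly in $r\geq0$ as $M\to\infty$. So for large $M$ we
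have $x/\rho(x)\in\Omega$ for all real $x$. Replace $C$ by
$x\mapsto C(x/\rho(x))$, defined where $\rho(x)\neq0$ and
$x/\rho(x)\in\Omega$. Properties (i)--(iii) are preserved, and (iv) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-exp}]
Let $H$ be the Zariski closure of $G$ in $\GL_N(\CB)$, so that
$G=H\cap\GL_N(\R)$ and $\g\subseteq\Lie H$. Apply
Proposition~\ref{prop-exp} to a diagonal conjugate of a maximal torus of $H$,
and restrict $C$ to real matrices.
\end{proof}

\section{Equivariantly malleable submersions}\label{sec:3}

The average of a regular function over an infinite compact group need not be
regular. To average, we need polynomials, and this is the purpose of the first
lemma. Its proof follows the idea behind Sumihiro's embedding theorem
\cite{Su}.

\begin{lemma}\label{lem-lin}
A $\Gamma$-variety $X$ is linearizable if $\Gamma$ is finite or $X$ is
nonsingular.
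\end{lemma}

\begin{proof}
Regard $X$ as an algebraic subset of $\R^k$. It suffices to find an
equivariant regular map $\iota\colon X\to V$ into a $\Gamma$-module, a Zariski
open set $O\supseteq\iota(X)$, and a regular map $r\colon O\to\R^k$ with
$r(\iota(x))=x$. Indeed, $\iota$ is then an isomorphism onto the Zariski
locally closed set $\{v\in O:r(v)\in X,\ \iota(r(v))=v\}$. The complement of
this set in its Zariski closure is invariant. By averaging a sum of squares,
it is the zero set of an invariant polynomial $q$. The map
$(\iota,1/(q\circ\iota))$ is the required embedding.

Suppose that $\iota_0\colon X\to V_0$ and $r_0$ have been found for the
identity component $\Gamma^0$. Let $V$ be the space of $\Gamma^0$-equivariant
maps $\Gamma\to V_0$, on which $\Gamma$ acts by right translation. Then
$\iota(x)(\gamma)=\iota_0(\gamma x)$ and $r(v)=r_0(v(1))$ will do. This
settles the case of finite groups. It also allows us to assume that $X$ is
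nonsingular and $\Gamma$ is connected.

We may further replace $\Gamma$ by a finite cover, since the kernel of the
covering acts trivially on the span of $\iota(X)$. So let $\Gamma$ be the
product of a torus and a simply connected group. For $x\in X$, let $R_x$ be
the complexification of the local ring of $X$ at $x$. The group $\Gamma_{\CB}$
is a rational variety with trivial Picard group. Hence the regular ring
$\CB[\Gamma_{\CB}]\otimes_{\CB}R_x$ is factorial, and each of its units is the
product of a character of $\Gamma_{\CB}$ and a unit of $R_x$; see
\cite[Section~6]{Sa}.

The coordinates of the map $(\gamma,y)\mapsto\gamma y$ lie in the fraction
field of this ring. Let $B$ be their least common denominator. We have
$B(1,x)\neq0$, because the action is regular at $(1,x)$. Define a function on
$\Gamma$ by
\[
b_x(\gamma)=|B(\gamma,x)|^2\Big/\int_\Gamma|B(\gamma',x)|^2\,d\gamma'.
\]
Characters have modulus one on $\Gamma$, so $b_x$ does not depend on the
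choice of $B$. For $\gamma_0\in\Gamma$, the function
$B(\gamma\gamma_0,\gamma_0^{-1}y)$ is a least common denominator at the point
$\gamma_0x$. Hence $b_{\gamma_0x}(\gamma)=b_x(\gamma\gamma_0)$. Let $\iota(x)$
be the map
\[
\Gamma\to\R\times\R^k,\qquad\gamma\mapsto b_x(\gamma)\cdot(1,\gamma x).
\]
Then $\iota$ is equivariant for right translation.

The same $B$ serves at all points of a Zariski neighborhood of $x$. There, $B$
and the corresponding numerators are finite sums of products of a function of
$\gamma$ and a complex-valued regular function of $y$. Finitely many such
neighborhoods cover $X$. So $\iota(X)$ spans a finite-dimensional space $V$,
and $\iota\colon X\to V$ is regular. Finally, take
$r(v)=(v_1(1),\dots,v_k(1))/v_0(1)$.
\end{proof}

The next two lemmas are standard in equivariant real algebraic geometry;
compare \cite{DM}. In the $\Cinfty$ case, approximation \emph{on} a compact
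set means uniform approximation there together with any given finite number of
derivatives.

\begin{lemma}\label{lem-W}
Let $X$ be a linearizable $\Gamma$-variety, $A\subseteq X$ an invariant
Zariski closed subset, and $X_0\subseteq X$ an invariant compact subset. Let
$v$ be an equivariant continuous map from an invariant neighborhood of $X_0$
into a $\Gamma$-module $W$, vanishing at the points of $A$. Then $v$ can be
approximated on $X_0$ by equivariant regular maps $X\to W$ that vanish on $A$.
If $X$ and $A$ are nonsingular and $v$ is $\Cinfty$, this holds in the
$\Cinfty$ sense.
\end{lemma}

\begin{proof}
Let $X$ be an invariant algebraic subset of a $\Gamma$-module $V$, and let the
polynomials $q_i$ generate the ideal of $A$. After cutting off, we may assume
that $v$ is defined on $V$ and vanishes on $A$. In the $\Cinfty$ case,
$v=\sum q_iv_i$ with $\Cinfty$ maps $v_i$. In the continuous case we get such
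an expression, with continuous $v_i$, after approximating $v$ by a map that
vanishes near $A$. Approximating the $v_i$ by polynomial maps gives a
polynomial map $P$ that vanishes on $A$ and is close to $v$ on $X_0$. The
polynomial map $x\mapsto\int_\Gamma\gamma^{-1}P(\gamma x)\,d\gamma$ has the
same two properties and is equivariant.
\end{proof}

\begin{lemma}\label{lem-core}
The identity of a linearizable $\Gamma$-variety $X$ is equivariantly homotopic
to a map with image in an invariant compact subset.
\end{lemma}

\begin{proof}
Embed $X$ as above. Generators of the ring of invariant polynomials identify
$X/\Gamma$ with a closed semialgebraic set. It is partitioned by orbit type
into finitely many semialgebraic subsets, and $\norm{x}^2$ induces a proper
semialgebraic function $\rho$ on it. By Hardt's theorem
\cite[Theorem~9.3.2]{BCR}, $\rho$ is trivial over some ray $[r,\infty)$,
compatibly with the partition. Hence $X/\Gamma$ deformation retracts onto
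$\{\rho\leq r\}$ by a homotopy that preserves orbit types. By the covering
homotopy theorem of Palais \cite[Theorem~II.7.3]{Br}, such a homotopy lifts to
an equivariant homotopy of $X$ starting at the identity.
\end{proof}

\begin{definition}\label{def-spray}
Let $h\colon Z\to B$ be an equivariant regular submersion of nonsingular
$\Gamma$-varieties. A \emph{dominating $\Gamma$-spray} for $h$ consists of a
$\Gamma$-module $W$ and an equivariant regular map $s\colon Z\times W\to Z$
such that, for each $z\in Z$, the map $s(z,\cdot)$ sends $W$ into the fiber
$h^{-1}(h(z))$, sends $0$ to $z$, and is a submersion to that fiber at $0$. If
such a spray exists, $h$ is \emph{$\Gamma$-malleable}. If $B$ is a point, we
say that $Z$ is $\Gamma$-malleable.
\end{definition}

\begin{lemma}\label{lem-tau}
Let $s$ be a dominating $\Gamma$-spray for $h\colon Z\to B$. There are an
invariant open neighborhood $\NC$ of the diagonal in $Z\times_BZ$ and an
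equivariant $\Cinfty$ map $\tau\colon\NC\to W$ such that
\[
s(z,\tau(z,z'))=z'\quad\text{and}\quad\tau(z,z)=0.
\]
\end{lemma}

\begin{proof}
Let $E_z\subseteq W$ be the orthogonal complement of the kernel of the
derivative of $s(z,\cdot)$ at $0$. These spaces form an invariant $\Cinfty$
subbundle $E$ of $Z\times W$. The equivariant map
\[
E\to Z\times_BZ,\qquad(z,w)\mapsto(z,s(z,w))
\]
identifies the zero section with the diagonal and is a local diffeomorphism
along it. It is therefore a diffeomorphism between neighborhoods of these
submanifolds, which can be taken invariant since $\Gamma$ is compact. Let
$\tau$ be the second component of its inverse.
\end{proof}

The following is the equivariant form of \cite[Theorem~3.9]{BK}, with
interpolation as in \cite{BaK}.

\begin{theorem}\label{th-approx}
Let $h\colon Z\to B$ be a $\Gamma$-malleable submersion, $X$ a linearizable
$\Gamma$-variety, and $A\subseteq X$ an invariant Zariski closed subset. Let
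$F_t\colon X\to Z$, $t\in[0,1]$, be a homotopy of equivariant continuous maps.
Assume that $F_0$ is regular and that $h\circ F_t$ and $F_t|_A$ do not depend
on $t$. Then $F_1$ is a $\C^0$ limit of equivariant regular maps $g$
satisfying
\begin{equation}\label{eq-adm}
h\circ g=h\circ F_0,\qquad g|_A=F_0|_A.
\end{equation}
If $X$ and $A$ are nonsingular and $F_1$ is $\Cinfty$, then it is a $\Cinfty$
limit of such maps.
\end{theorem}

\begin{proof}
Take $s$, $\NC$, $\tau$ as in Lemma~\ref{lem-tau}, and fix an invariant
compact set $X_0\subseteq X$. Call an equivariant continuous map $X\to Z$
\emph{admissible} if it satisfies \eqref{eq-adm}.

Suppose that $g$ and $f$ are admissible, $g$ is regular, and
$(g,f)(X_0)\subseteq\NC$. The map $v=\tau(g,f)$ is defined near $X_0$, is
equivariant, and vanishes at the points of $A$. Approximate it on $X_0$ by a
regular map $\beta$ as in Lemma~\ref{lem-W}. Then $s(g,\beta)$ is an
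admissible regular map on $X$, and on $X_0$ it approximates $s(g,v)=f$. If $X$
and $A$ are nonsingular and $f$ is $\Cinfty$, then $v$ is $\Cinfty$ and the
approximation is in the $\Cinfty$ sense.

By compactness there is a partition $0=t_0<\dots<t_k=1$ such that
$(F_{t_{i-1}},F_{t_i})(X_0)\subseteq\NC$ for all $i$. If an admissible regular
map $g$ is close enough to $F_{t_{i-1}}$ on $X_0$, then also
$(g,F_{t_i})(X_0)\subseteq\NC$. By the preceding paragraph, $F_{t_i}$ can then
be approximated on $X_0$ by admissible regular maps. Starting from $g=F_0$, we
reach $F_1$ in $k$ steps. Only the last step requires $\Cinfty$ approximation.
As $X_0$ was arbitrary, the theorem follows.
\end{proof}

\section{Proofs of Theorem~\ref{th-main} and related results}\label{sec:4}

\begin{proposition}\label{prop-mal}
Every $\Gamma$-variety $Y$ of type \textup{(H)} or \textup{(Q)} is
$\Gamma$-malleable.
\end{proposition}

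\begin{proof}
In case (H), embed $G$ in $\GL_N(\R)$ and take $C$ from Theorem~\ref{th-exp}.
Let $\Gamma$ act on $W=\g$ by conjugation, and put
\[
s(y,v)=C(v)\cdot y.
\]
This map is regular and equivariant, and $s(y,0)=y$. It is dominating, since
$d_0C=\mathrm{id}$ and the orbit maps $G\to Y$ are submersions.

In case (Q), embed $\mathbf G$ in $\GL_N$ over $\R$, and take $\Omega$ and $C$
from Proposition~\ref{prop-exp} so that (iii) applies to $\mathbf G$. Let
$\pi\colon U\to Q$ be the projection. Let $\mathbf H$ be the Zariski closure
of the image of $\Gamma$; it normalizes $\mathbf L$ and preserves $U$. By
descent,
\[
E=(U\times\Lie\mathbf G)/\mathbf L
\]
is an $\mathbf H$-equivariant vector bundle over $Q$. The pairs $(u,v)$ with
$v\in\Omega$ and $C(v)u\in U$ form an open neighborhood of $U\times\{0\}$ that
is invariant under $\mathbf L$ and $\mathbf H$. Since $C$ commutes with
conjugation, the morphism
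\[
(u,v)\mapsto\pi(C(v)u)
\]
on this neighborhood is $\mathbf L$-invariant. It descends to an
$\mathbf H$-equivariant morphism $s_0$, defined over $\R$, from an open
neighborhood of the zero section of $E$ to $Q$. On the zero section $s_0$ is
the identity, and there its derivative along the fibers of $E$ is surjective.

By Lemma~\ref{lem-lin}, the nonsingular $\Gamma$-variety $E(\R)$ embeds in a
$\Gamma$-module $W$. Differentiating this embedding along the fibers at the
zero section identifies $E(\R)$ with an invariant algebraic subbundle of
$Y\times W$. Compose $s_0$ with the orthogonal projection onto this subbundle.
The resulting map $s_1$ has all the properties of a dominating
$\Gamma$-spray, except that it is defined only on an invariant Zariski open
neighborhood $O$ of $Y\times\{0\}$.

Embed $Y$ as an invariant algebraic subset of a $\Gamma$-module. Continuous
semialgebraic functions on $Y$ have polynomial growth
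\cite[Proposition~2.6.2]{BCR}. So for a large integer $M$, the distance from
$(y,0)$ to the complement of $O$ is at least
$\varepsilon(y)=M^{-1}(1+\norm y^2)^{-M}$. Following Koll\'ar's device in the
appendix to \cite{BK}, put
\[
s(y,w)=s_1\Big(y,\frac{\varepsilon(y)\,w}{1+\norm w^2}\Big).
\]
This is a dominating $\Gamma$-spray for $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
By Lemma~\ref{lem-lin}, $X$ is linearizable in both cases. The implication
(b)$\Rightarrow$(a) and the assertion about $A$ follow from
Proposition~\ref{prop-mal} and Theorem~\ref{th-approx}, with $B$ a point.

Assume (a). By Lemma~\ref{lem-core}, the identity of $X$ is equivariantly
homotopic to a map $r$ with image in an invariant compact set $X_0$. Take
$s$, $\NC$, $\tau$ for $Y$ as in Lemma~\ref{lem-tau}, and choose an
equivariant regular map $g$ with $(g,f)(X_0)\subseteq\NC$. The maps
$s(g,t\tau(g,f))$, $t\in[0,1]$, form an equivariant homotopy from $g|_{X_0}$
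to $f|_{X_0}$. Hence $g\simeq g\circ r\simeq f\circ r\simeq f$ equivariantly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-fam}]
Let $B'$ be an irreducible component of $B$. For a subtorus $S\subseteq D$,
let $B'_S$ be the set of $b\in B'$ for which the maximal tori of the complex
Zariski closure of $G_b$ are conjugate to $S$. These countably many sets cover
$B'$. By Baire's theorem, one of them is Zariski dense in $B'$. Choose such an
$S$ for each component, and let $C$ be given by Proposition~\ref{prop-exp} for
the resulting finite set of tori.

Let $p_b\colon\Mat_N(\R)\to\g_b$ be the orthogonal projection for a
$\Gamma$-invariant scalar product. It depends regularly on $b$. For fixed
$v\in\Mat_N(\R)$, the set of $b$ with $C(p_bv)\in G_b$ is Zariski closed and
contains the chosen sets $B'_S$. So it is all of $B$. Consequently
\[
s(z,v)=C(p_{h(z)}v)\cdot z
\]
is a well-defined equivariant regular map $Z\times\Mat_N(\R)\to Z$. It is a
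dominating $\Gamma$-spray for $h$, because $G_b$ is transitive on $h^{-1}(b)$.
Now apply Lemma~\ref{lem-lin} and Theorem~\ref{th-approx} with $X=B$.
\end{proof}

\begin{example}\label{ex-sharp}
Theorem~\ref{th-main} fails if any one of the following requirements is
omitted.
\begin{iconditions}
\item \emph{The group is compact.} Let $\R^\times$ act on $X=\R^\times$ by
$a\cdot x=a^2x$, and trivially on $Y=\R$. The sign function is invariant and
equivariantly null homotopic, but all invariant regular functions are
constant.

\item \emph{A singular $X$ is linearizable.} Let $X\subseteq\PB^2(\R)$ be the
cubic $(x^2+y^2)z=x^3$. It is obtained from $\PB^1$ by identifying the points
$(1:\pm\sqrt{-1})$, so the rotation action of $\mathrm{SO}(2)$ descends to it.
The variety $X$ consists of a Zariski dense orbit and an isolated fixed point.
The characteristic function of that point is invariant and continuous, whereas
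all invariant regular functions are constant.

\item \emph{The action on $Y$ comes from $G$.} On the linear group
$Y=\R\times\R^\times$, let $\Z/2$ act by $(t,z)\mapsto(t,(1+t^4)/z)$. The
fixed set is the curve $z^2=1+t^4$, of genus one. Give $X=\R$ the trivial
action. The map $t\mapsto(t,\sqrt{1+t^4})$ satisfies (b), but every
equivariant regular map $X\to Y$ is constant.

\item \emph{Condition \textup{(b)} is equivariant.} Let $\Z/2$ act on
$X=\{t^2=1+x^2+y^2\}\subseteq\R^3$ by changing the sign of $t$, and on
$Y=\SB^1$ antipodally. The map $(\operatorname{sign}t,0)$ is equivariant, and
it is null homotopic in the ordinary sense. If $g\colon X\to\SB^1$ were
equivariant and regular, the components of $tg$ would lie in $\R(x,y)$ and
their squares would add up to $1+x^2+y^2$. This is impossible, since that
polynomial is irreducible over $\CB$.
\end{iconditions}
\end{example}

\section{Equivariant regular maps between unit spheres}\label{sec:5}

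In this section $\Gamma$ is a finite subgroup of $\mathrm O(n+1)$. For
$x\in\SB^n$ and $v\in T_x=x^\perp$, put
\[
\sigma(x,v)=\frac{(1-\norm v^2)\,x+2v}{1+\norm v^2},\qquad
\sigma(x,\infty)=-x.
\]
This identifies $T_x\cup\{\infty\}$ with $\SB^n$. Thus every equivariant map
$f\colon\SB^n\to\SB^n$ has the form $f(x)=\sigma(x,\xi(x))$, where $\xi$ is an
equivariant vector field with poles on the set
\[
P=\{x:f(x)=-x\}.
\]
If $f$ is $\Cinfty$, then $w=\xi/\norm\xi^2$ is an equivariant $\Cinfty$
vector field on $O=\{x:f(x)\neq x\}$, with zero set $P$. We shall replace
$\xi$ by a sum of explicit rational fields, one for each pole. Addition in
stereographic coordinates was used to construct regular maps into spheres by
Banecki \cite{Ba1}.

The following genericity statement is well known, see \cite{Fi}. We include
the short proof.

\begin{lemma}\label{lem-gen}
Every equivariant $\Cinfty$ map $\SB^n\to\SB^n$ is equivariantly homotopic to
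one for which all zeros of $w$ are nondegenerate.
\end{lemma}

\begin{proof}
Choose an invariant $\Cinfty$ function with compact support in $O$ that equals
$1$ on an invariant open neighborhood $O'$ of $P$. Let $\mathcal V$ be the
space of its products with the equivariant polynomial vector fields on $\SB^n$
of degree at most $d$. For large $d$, Hermite interpolation on an orbit and
averaging show that, at each $x\in O'$, every $1$-jet of a vector field
invariant under the stabilizer $\Gamma_x$ is attained by an element of
$\mathcal V$.

For a subgroup $H$, the set $O_H=\{x\in O':\Gamma_x=H\}$ is a manifold with
tangent spaces $T_x^H$. The pairs $(x,u)\in O_H\times\mathcal V$ with
$(w+u)(x)=0$ form an affine bundle over $O_H$, of total dimension
$\dim\mathcal V$. On each fiber the determinant of $d_x(w+u)$ is a polynomial.
It is nonzero, since the identity of $T_x$ commutes with $H$. So the
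degenerate pairs form a set of measure zero, and so does their image in
$\mathcal V$.

Choose a small $u\in\mathcal V$ outside these finitely many images. Then $w+u$
has no zeros outside $O'$, and its zeros are nondegenerate. The fields $w+tu$,
$t\in[0,1]$, give the homotopy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-sph}]
By Theorem~\ref{th-main}, it is enough to find an equivariant regular map in
the equivariant homotopy class of a given $f$. By Lemma~\ref{lem-gen}, we may
assume that $P$ is finite and that $L_p=d_pw\colon T_p\to T_p$ is invertible
for all $p\in P$. Let $A_p$ be the orthogonal factor in the polar
decomposition of $L_p$. Then $A_{\gamma p}=\gamma A_p\gamma^{-1}$, and
\begin{equation}\label{eq-pos}
\langle L_py,A_py\rangle>0\quad\text{for all }y\in T_p\setminus\{0\}.
\end{equation}

Fix $p\in P$. For $x\in\SB^n$ write $c=\langle x,p\rangle$ and
$y=x-cp\in T_p$. Define
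\[
a_p(x)=1-c,\qquad F_p(x)=(1+c)\,A_py-\langle A_py,x\rangle\,(p+x).
\]
Using $\norm{p+x}^2=2(1+c)$ and $\norm y^2=1-c^2$, we obtain
\begin{equation}\label{eq-F}
\langle F_p(x),x\rangle=0,\qquad\norm{F_p}^2=(1+c)^3a_p.
\end{equation}
Hence
\[
\eta=\sum_{p\in P}F_p/a_p
\]
is an equivariant regular vector field on $\SB^n\setminus P$. Put
$g(x)=\sigma(x,\eta(x))$.

Near $p$ we have $\eta=F_p/a_p+r$ with $r$ regular at $p$. By \eqref{eq-F},
the function
\[
b=a_p\norm\eta^2=(1+c)^3+2\langle F_p,r\rangle+a_p\norm r^2
\]
is regular at $p$, and $b(p)=8$. Therefore
\[
g(x)=\frac{(a_p-b)\,x+2(F_p+a_pr)}{a_p+b}
\]
is regular at $p$, with $g(p)=-p$. So $g\colon\SB^n\to\SB^n$ is an equivariant
regular map.

As $x\to p$, we have
\[
\xi(x)=\frac{L_py}{\norm{L_py}^2}+O(1),\qquad
\eta(x)=\frac{4A_py}{\norm y^2}+O(1).
\]
By \eqref{eq-pos}, $\langle\xi,\eta\rangle>0$ in a punctured neighborhood of
$p$. It follows that $\norm{(1-t)\xi+t\eta}$ tends to infinity at each point
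of $P$, uniformly in $t\in[0,1]$. Thus
\[
(x,t)\mapsto\sigma\big(x,(1-t)\xi(x)+t\eta(x)\big),
\]
extended by $-x$ for $x\in P$, is an equivariant homotopy from $f$ to $g$.
\end{proof}

\end{document}
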